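\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\MF}{\mathcal{M}_F(X)}
\newcommand{\Mmax}{\mathcal{M}_{\max}}
\DeclareMathOperator{\sep}{sep}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Generic maximizing measures for flows]{Generic maximizing measures for flows with non-uniform specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
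Liu, Wang and Wu proved that, for a weakly expansive flow with a Climenhaga--Thompson orbit decomposition, all maximizing measures of a generic continuous function have small entropy. We give a short, self-contained proof. It treats one scale at a time, and perturbs a function by subtracting a small multiple of a truncated Bowen distance to a single good orbit segment. The argument needs no expansiveness, allows fixed points, and only requires the gaps in the specification property to be sublinear along a sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=(f_t)_{t\in\RR}$ be a continuous flow on a compact metric space $(X,d)$. We write $\MF$ for the weak-* compact set of invariant Borel probability measures, and $h_\mu(F):=h_\mu(f_1)$ for the entropy of $\mu\in\MF$. The space $C(X,\RR)$ carries the supremum norm $\|\cdot\|$. For $\ph\in C(X,\RR)$, put
\[
\Lambda_F(\ph):=\max_{\mu\in\MF}\int\ph\,d\mu,
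\]
and let $\Mmax(\ph)$ be the set of \emph{maximizing measures}, those which attain this maximum.

In the presence of enough hyperbolicity, the maximizing measure of a generic continuous function has zero entropy. Climenhaga and Thompson \cite{CT} introduced a weaker structure, in which each orbit segment splits into a prefix, a good core and a suffix, and only the cores can be glued together. Recently Liu, Wang and Wu \cite{LWW} showed, for weakly expansive flows with this structure, that generic maximizing measures have entropy no larger than that of the obstructions to specification and to expansiveness. In this paper we give an elementary proof of their theorem, which also shows that the second obstruction plays no role.

\subsection{General results}

For $H\ge0$, let
\[
\RRR_H:=\{\ph\in C(X,\RR): h_\mu(F)\le H\text{ for every }\mu\in\Mmax(\ph)\}.
\]
The terms in the following statement are recalled in \S\ref{ss:background}.

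\begin{thma}\label{thm:main}
Let $F$ be a continuous flow on a compact metric space $X$, and let $(\PPP,\GGG,\SSS)$ be a decomposition of $X\times\RR^+$. Suppose that at every scale $\eta>0$ the collection $\GGG$ has weak controlled specification, with a gap function $\tau_\eta$ such that
\begin{equation}\label{eq:gap}
\liminf_{t\to\infty}\frac{\tau_\eta(t)}{t}=0.
\end{equation}
Then $\RRR_H$ is a dense $G_\delta$ subset of $C(X,\RR)$ for every $H\ge0$ with $H\ge h([\PPP]\cup[\SSS])$.
\end{thma}

This contains the main theorem of \cite{LWW} (the first theorem stated there). That theorem assumes in addition that $F$ has no fixed points, that $\liminf_{t\to\infty}\tau_\eta(t)/\log t=0$, and that $F$ is entropy expansive or has obstruction entropy to expansiveness $h^\perp_{\exp}<h_{\mathrm{top}}(F)$. Its conclusion is for $H\in[H^\perp,h_{\mathrm{top}}(F))$, where $H^\perp$ is $h([\PPP]\cup[\SSS])$ in the first case and $\max\{h([\PPP]\cup[\SSS]),h^\perp_{\exp}\}$ in the second. All these values of $H$ are covered by Theorem~\ref{thm:main}.

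As in \cite{LWW}, generic uniqueness can be added to the conclusion.

\begin{thma}\label{thm:unique}
Under the hypotheses of Theorem~\ref{thm:main}, the functions in $\RRR_H$ with exactly one maximizing measure form a dense $G_\delta$ subset of $C(X,\RR)$.
\end{thma}

The results of \cite{LWW} on ground states and on functions with uncountably many ergodic maximizing measures are separate statements, which we do not treat.

The proof of Theorem~\ref{thm:main} rests on one inequality, Lemma~\ref{lem:scale}(3): a measure that gives most of its mass to few Bowen balls has small entropy at the scale of those balls. We use it twice. First, it shows that a maximizing measure of large entropy cannot live on prefixes and suffixes. This produces a long good segment, of length comparable to $T$, on which $\ph$ is almost optimal. We then lower $\ph$ by $\eps$ away from this segment, measuring distance in the Bowen metric of length about $\sqrt T$. By specification, the maximum of the integral barely drops, so every new maximizing measure concentrates near the segment. But a neighborhood of the segment is covered by $O(T)$ Bowen balls of length $\sqrt T$, and the same inequality makes the entropy small at the given scale. Baire's theorem then handles all scales at once, which is why expansiveness is not needed.

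\subsection{Some history}

Br\'emont \cite{Bre} proved that generic maximizing measures have zero entropy when periodic measures are dense and entropy is upper semicontinuous. Morris \cite{Mor10} gave a general theorem transferring generic properties of measures to generic continuous functions, and Yang and Zhang \cite{YZ} applied this approach to flows. Shinoda, Takahasi and Yamamoto \cite{STY} treated subshifts with non-uniform specification, and \cite{LWW} extends their work to flows.

We keep from \cite{STY,LWW} the plan of finding a good segment and repeating it. In \cite{LWW}, the segment is found through the Brin--Katok formula and two counting lemmas. A compact invariant set is then built, its entropy is estimated by counting the possible transition times and invoking expansiveness, and a flow version of Morris's transfer theorem finishes the proof. None of these steps is needed here. Nor do we use the ergodic theorem, ergodic decomposition or the variational principle. The only facts about entropy that we take for granted are the basic properties of finite partitions in \cite[Chapter~4]{Wal}.

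Several other ideas are borrowed. Penalizing the distance to an orbit, and deducing small entropy from concentration near it, is the method of Morris \cite{Mor08}, who used periodic orbits and H\"older functions. That generic zero entropy of invariant measures can be proved without upper semicontinuity of entropy was shown by Abdenur, Bonatti and Crovisier \cite{ABC} and by Carvalho and Condori \cite{CC}. The entropy at a fixed scale in \S\ref{ss:scale} is a metric variant of Romagnoli's entropy of a cover \cite{Rom}, and the covering inequality is in the spirit of Katok's entropy formula \cite{Kat}. We claim no novelty for Lemma~\ref{lem:scale}, but we prove it in full.

\subsection{Organization of the paper}

Section~\ref{s:prelim} contains the definitions and the properties of entropy at a fixed scale. In Section~\ref{s:proofs} we find the good segment, construct the perturbation, and deduce both theorems.

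\section{Preliminaries}\label{s:prelim}

\subsection{Background on orbit decompositions and maximizing measures}\label{ss:background}

For $t\in\RR^+=[0,\infty)$, the Bowen metric is
\[
d_t(x,y):=\max_{0\le\sigma\le t}d(f_\sigma x,f_\sigma y).
\]
A pair $(x,t)\in X\times\RR^+$ stands for the orbit segment of length $t$ starting at $x$. For $\CCC\subset X\times\RR^+$, let $\CCC_t:=\{x:(x,t)\in\CCC\}$, and let $\sep_t(\CCC,\eps)$ be the largest cardinality of a subset of $\CCC_t$ whose distinct points are at $d_t$-distance greater than $\eps$. The entropy of $\CCC$ is
\[
h(\CCC):=\sup_{\eps>0}\,\limsup_{t\to\infty}\frac1t\log\sep_t(\CCC,\eps).
\]
We let $[\CCC]$ be the set of pairs $(x,n)$, with $n\ge0$ an integer, such that $(f_{-s_1}x,\,n+s_1+s_2)\in\CCC$ for some $s_1,s_2\in[0,1]$.

\begin{definition}
A \emph{decomposition} of $X\times\RR^+$ is a triple of collections $\PPP,\GGG,\SSS\subset X\times\RR^+$, together with functions $p,g,s\ge0$ of $(x,t)\in X\times\RR^+$, such that $p+g+s=t$ and
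\[
(x,p)\in\PPP,\qquad(f_px,g)\in\GGG,\qquad(f_{p+g}x,s)\in\SSS.
\]
No measurability is assumed.
\end{definition}

\begin{definition}
Let $\tau_\eta:\RR^+\to\RR^+$ be non-decreasing. The collection $\GGG$ has \emph{weak controlled specification} at scale $\eta$, with gap function $\tau_\eta$, if for all $(x_1,t_1),\dots,(x_k,t_k)\in\GGG$ there are a point $z\in X$ and times $0=m_1\le\dots\le m_k$ such that $d_{t_i}(f_{m_i}z,x_i)<\eta$ for every $i$, and
\[
0\le m_{i+1}-m_i-t_i\le\max\{\tau_\eta(t_i),\tau_\eta(t_{i+1})\}\qquad(1\le i<k).
\]
\end{definition}

For continuous functions $\ph$ and $\psi$, we write $\Phi(x,t):=\int_0^t\ph(f_\sigma x)\,d\sigma$ and $\Psi(x,t):=\int_0^t\psi(f_\sigma x)\,d\sigma$. We need two standard facts. The first is
\begin{equation}\label{eq:max}
\Lambda_F(\ph)=\lim_{t\to\infty}\frac1t\max_{x\in X}\Phi(x,t).
\end{equation}
Indeed, $\int\Phi(\cdot,t)\,d\mu=t\int\ph\,d\mu$ for every $\mu\in\MF$; conversely, any weak-* limit of the uniform measures on orbit segments of lengths tending to infinity is invariant. The second is
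\begin{equation}\label{eq:closed}
\ph_k\to\ph,\quad\mu_k\in\Mmax(\ph_k),\quad\mu_k\to\mu\quad\Longrightarrow\quad\mu\in\Mmax(\ph),
\end{equation}
which follows by passing to the limit in $\int\ph_k\,d\mu_k\ge\int\ph_k\,d\nu$ for each $\nu\in\MF$.

\subsection{Entropy at a fixed scale}\label{ss:scale}

Fix $r>0$. For an integer $n\ge0$ and $A\subset X$, let $N_n(A)$ be the least positive integer $N$ such that $A$ is covered by $N$ sets of $d_n$-diameter less than $r$. These sets can be taken closed, so $N_n(\overline A)=N_n(A)$. Intersecting covers gives
\begin{equation}\label{eq:submult}
N_{m+n}(A\cap f_{-m}B)\le N_m(A)\,N_n(B).
\end{equation}
Choose $L=L(r)>0$ with $N_1(X)\le e^L$. Then $N_n(X)\le e^{Ln}$ for $n\ge1$, and $N_0(X)\le e^L$.

An \emph{$(n,r)$-partition} is a finite Borel partition of $X$ into sets of $d_n$-diameter less than $r$. With $H_\mu(\xi):=-\sum_{A\in\xi}\mu(A)\log\mu(A)$, define
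\[
h_\mu(F,r):=\inf\Big\{\frac1nH_\mu(\xi): n\ge1,\ \xi\text{ is an }(n,r)\text{-partition}\Big\}.
\]

\begin{lemma}\label{lem:scale}
The following hold for $\mu\in\MF$.
\begin{enumerate}
\item As $r$ decreases to $0$, $h_\mu(F,r)$ increases to $h_\mu(F)$.
\item For each $r$, the function $\mu\mapsto h_\mu(F,r)$ is upper semicontinuous.
\item For every Borel set $A$ and every $n\ge1$,
\[
h_\mu(F,r)\le\frac1n\log\big(2N_n(A)\big)+L\,\mu(X\setminus A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Monotonicity is clear. Write $\alpha^n:=\bigvee_{j=0}^{n-1}f_{-j}\alpha$. If $\alpha$ is a $(1,r)$-partition, then $\alpha^n$ is an $(n,r)$-partition, so $h_\mu(F,r)\le h_\mu(f_1,\alpha)\le h_\mu(F)$.

Conversely, fix a Borel partition $\alpha=\{A_1,\dots,A_m\}$ and $\delta>0$. Choose compact sets $K_i\subset A_i$ whose union $K$ has measure so close to $1$ that
\[
H_\mu(\{K,X\setminus K\})+\mu(X\setminus K)\log m<\delta.
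\]
Let $r$ be less than the distances between the $K_i$. A set of diameter less than $r$ meets at most one $K_i$. Hence, conditioning on $\{K,X\setminus K\}$, we get $H_\mu(\alpha\mid\zeta)<\delta$ for every finite Borel partition $\zeta$ into such sets. If $\xi$ is an $(n,r)$-partition, this applies to $\zeta=f_j\xi$ for $0\le j<n$, and so
\[
n\,h_\mu(f_1,\alpha)\le H_\mu(\alpha^n)\le H_\mu(\xi)+\sum_{j=0}^{n-1}H_\mu(\alpha\mid f_j\xi)\le H_\mu(\xi)+n\delta.
\]
Thus $h_\mu(f_1,\alpha)\le h_\mu(F,r)+\delta$ for all small $r$, which proves (1).

(2) Suppose $h_\mu(F,r)<a$, and take an $(n,r)$-partition $\{A_1,\dots,A_m\}$ of $\mu$-entropy less than $an$. By continuity, there is $\delta>0$ such that every probability vector $(q_i)$ with $q_i>\mu(A_i)-\delta$ for all $i$ has entropy less than $an$. Choose compact sets $K_i\subset A_i$ with $\mu(K_i)>\mu(A_i)-\delta$. Choose disjoint open sets $U_i\supset K_i$ so small that each $A_i\cup U_i$ has $d_n$-diameter less than $r$. The sets $B_i:=U_i\cup(A_i\setminus\bigcup_jU_j)$ form an $(n,r)$-partition. Since the $U_i$ are open, every $\nu$ near $\mu$ satisfies $\nu(B_i)\ge\nu(U_i)>\mu(A_i)-\delta$ for all $i$. Hence $h_\nu(F,r)<a$.

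(3) Split $A$ into at most $N_n(A)$ Borel sets, and $X\setminus A$ into at most $e^{Ln}$ Borel sets, all of $d_n$-diameter less than $r$. Conditioning on $\{A,X\setminus A\}$ shows that the resulting partition has entropy at most $\log2+\log N_n(A)+\mu(X\setminus A)Ln$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:unique}}\label{s:proofs}

\subsection{General setup}

Assume the hypotheses of Theorem~\ref{thm:main}. Fix $r>0$ and $a>H$, and let $N_n$ and $L$ be as in \S\ref{ss:scale}. Define
\[
\OOO(r,a):=\{\ph\in C(X,\RR): h_\mu(F,r)<a\text{ for every }\mu\in\Mmax(\ph)\}.
\]
This set is invariant under adding constants, so we can usually assume that $\Lambda_F(\ph)=0$. In that case \eqref{eq:max} gives
\begin{equation}\label{eq:MT}
0\le M_T:=\max\{\Phi(x,t):x\in X,\ 0\le t\le T\}=o(T)\qquad(T\to\infty).
\end{equation}
The next lemma says that a function outside $\OOO(r,a)$ is almost optimal along some long good segments.

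\begin{lemma}\label{lem:good}
Suppose that $\ph\notin\OOO(r,a)$ and $\Lambda_F(\ph)=0$. Then there is $\theta>0$ such that, for every large integer $T$, some $(y,t)\in\GGG$ satisfies
\[
\theta T\le t\le T\qquad\text{and}\qquad\Phi(y,t)\ge-(2+\theta^{-1})M_T.
\]
\end{lemma}

\begin{proof}
Take $\mu\in\Mmax(\ph)$ with $h_\mu(F,r)\ge a$. Fix $b\in(H,a)$, and put $\theta:=(a-b)/(3L)$ and $\CCC:=[\PPP]\cup[\SSS]$. The closed $d_j$-balls of radius $r/3$ around a maximal $r/3$-separated subset of $\CCC_j$ cover $\CCC_j$. Since $h(\CCC)<b$, there is therefore a constant $C$ with $N_j(\CCC_j)\le Ce^{bj}$ for all integers $j\ge0$.

Let $A_T$ be the closure of $\{x:g(x,T)\le\theta T\}$. If $g(x,T)\le\theta T$, then the integers $i=\lfloor p(x,T)\rfloor$ and $j=\lfloor s(x,T)\rfloor$ satisfy
\[
x\in\CCC_i,\qquad f_{T-j}x\in\CCC_j,\qquad0\le T-i-j\le\theta T+2.
\]
By \eqref{eq:submult}, the set of such $x$ with a given pair $(i,j)$ has covering number at most $N_i(\CCC_i)N_{T-i-j}(X)N_j(\CCC_j)$. Summing over the pairs gives
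\[
N_T(A_T)\le(T+1)^2C^2e^{bT+L(\theta T+3)}.
\]
Now Lemma~\ref{lem:scale}(3) yields $a\le b+L\theta+o(1)+L\mu(X\setminus A_T)$. As $a-b=3L\theta$, we have $\mu(X\setminus A_T)\ge\theta$ for all large $T$.

The function $\Phi(\cdot,T)$ has $\mu$-integral zero and is at most $M_T$. So its integral over $X\setminus A_T$ is at least $-M_T$, and some $x\notin A_T$ has $\Phi(x,T)\ge-M_T/\theta$. Let $(y,t)=(f_px,g)$ be the good core of $(x,T)$. Then $\theta T<t\le T$. The prefix and the suffix each contribute at most $M_T$ to $\Phi(x,T)$, so $\Phi(y,t)\ge\Phi(x,T)-2M_T$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:opendense}
The set $\OOO(r,a)$ is open and dense in $C(X,\RR)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scale}(2), the set $\{\mu\in\MF:h_\mu(F,r)\ge a\}$ is compact. Together with \eqref{eq:closed}, this shows that the complement of $\OOO(r,a)$ is closed.

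To prove density, let $\ph\notin\OOO(r,a)$ and $\eps>0$, and assume that $\Lambda_F(\ph)=0$. Put $\rho:=r/5$. Choose $\beta>0$ such that $d(f_\sigma x,x)\le\rho$ for all $x\in X$ and $\sigma\in[0,\beta]$. The same bound then holds in every metric $d_n$. Write $\omega(\eta):=\sup\{|\ph(x)-\ph(x')|:d(x,x')\le\eta\}$, and fix $\eta>0$ so small that
\begin{equation}\label{eq:eta}
L\big(\omega(\eta)/\eps+\eta/\rho\big)<a.
\end{equation}
This is possible because $a>H\ge0$.

For a large integer $T$, take $(y,t)\in\GGG$ from Lemma~\ref{lem:good} and let $n:=\lceil\sqrt T\rceil$. Define continuous functions
\[
u(x):=\min\Big\{1,\ \frac1\rho\min_{0\le\sigma\le t}d_n(x,f_\sigma y)\Big\},\qquad\psi:=\ph-\eps u.
\]
Then $\|\psi-\ph\|\le\eps$. We show that $\psi\in\OOO(r,a)$ for a suitable $T$.

\smallskip
\emph{Step 1: the maximum barely drops.}
Suppose $d_t(x,y)<\eta$. Then $u(f_\sigma x)\le\eta/\rho$ for $0\le\sigma\le t-n$, and $u\le1$ everywhere. Therefore
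\[
\Psi(x,t)\ge\Phi(y,t)-t\omega(\eta)-\eps(t\eta/\rho+n).
\]
Apply specification at scale $\eta$ to $k$ copies of $(y,t)$. Each gap has length at most $\tau_\eta(t)\le\tau_\eta(T)$, and $\psi\ge-(\|\ph\|+\eps)$ on it. Using both bounds in Lemma~\ref{lem:good}, we obtain an orbit segment $(z,\ell)$ with $\ell\ge kt$ and $\Psi(z,\ell)\ge-kt\Delta_T\ge-\ell\Delta_T$, where
\[
\Delta_T:=\omega(\eta)+\frac{\eps\eta}{\rho}+\frac{(2+\theta^{-1})M_T+\eps n+(\|\ph\|+\eps)\tau_\eta(T)}{\theta T}.
\]
Letting $k\to\infty$ and using \eqref{eq:max}, we get $\Lambda_F(\psi)\ge-\Delta_T$.

\smallskip
\emph{Step 2: maximizing measures concentrate near the segment.}
Let $V:=\{u<1\}$, and let $\nu\in\Mmax(\psi)$. Since $\int\ph\,d\nu\le0$, Step 1 gives
\[
\eps\,\nu(X\setminus V)\le\eps\int u\,d\nu=\int\ph\,d\nu-\Lambda_F(\psi)\le\Delta_T.
\]
The set $V$ is covered by the $d_n$-balls of radius $2\rho$ centered at the points $f_{j\beta}y$, for integers $0\le j\le t/\beta$. These balls have $d_n$-diameter at most $4\rho<r$, so $N_n(V)\le1+T/\beta$. By Lemma~\ref{lem:scale}(3),
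\begin{equation}\label{eq:final}
h_\nu(F,r)\le\frac{\log(2+2T/\beta)}{\sqrt T}+\frac{L\Delta_T}{\eps}\qquad\text{for every }\nu\in\Mmax(\psi).
\end{equation}

Since $\tau_\eta$ is non-decreasing, \eqref{eq:gap} provides a sequence of integers $T\to\infty$ along which $\tau_\eta(T)/T\to0$. Along this sequence, by \eqref{eq:MT}, the right side of \eqref{eq:final} tends to the left side of \eqref{eq:eta}. It is thus eventually less than $a$, and then $\psi\in\OOO(r,a)$.
\end{proof}

By Lemma~\ref{lem:scale}(1), a measure $\mu$ satisfies $h_\mu(F)\le H$ if and only if $h_\mu(F,1/k)<H+1/k$ for every $k\ge1$. Consequently
\[
\RRR_H=\bigcap_{k\ge1}\OOO(1/k,\,H+1/k).
\]
By Proposition~\ref{prop:opendense} and Baire's theorem, this is a dense $G_\delta$ set. Theorem~\ref{thm:main} is proved.\qed

\subsection{Proof of Theorem \ref{thm:unique}}

It suffices to show that the functions with a unique maximizing measure form a dense $G_\delta$ set. This is well known (see \cite{Jen,YZ}), and we include the short argument.

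For $w\in C(X,\RR)$, consider the interval $I_w(\ph):=\{\int w\,d\mu:\mu\in\Mmax(\ph)\}$. Let $E_{w,j}$ be the set of $\ph$ for which it has length at least $1/j$. This set is closed, by \eqref{eq:closed} and compactness.

Suppose that $c<c'$, $\mu\in\Mmax(\ph+cw)$ and $\mu'\in\Mmax(\ph+c'w)$. Adding the two inequalities that express maximality gives $\int w\,d\mu\le\int w\,d\mu'$. So the intervals $I_w(\ph+cw)\subset[-\|w\|,\|w\|]$ have disjoint interiors, and $\ph+cw\in E_{w,j}$ for only finitely many $c\in\RR$. Hence $E_{w,j}$ has empty interior.

Finally, $\ph$ has a unique maximizing measure exactly when it lies in no $E_{w,j}$, where $j\ge1$ is an integer and $w$ ranges over a countable dense subset of $C(X,\RR)$. Baire's theorem completes the proof.\qed

\end{document}
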